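\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Fractional diffusion for the Fokker-Planck equation with heavy tail
equilibrium: a short construction of the eigen-solution in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

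\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dechicha and Puel on the small eigenvalue of the
kinetic Fokker-Planck operator with equilibrium proportional to $(1+|v|^2)^{-\beta/2}$, for
$d\ge1$ and $d<\beta<d+4$, and of the resulting fractional diffusion limit. We first solve the
limit equation by the maximum principle. Its solution is an approximate eigenfunction, and one
coercivity estimate then reduces the spectral problem to a scalar equation. The argument also
gives the size of the remainder in the expansion of the eigenvalue. Two details of the original
statement need correction, namely this remainder and the uniqueness class of the limit equation
for $d\ge2$. We prove that both corrections are necessary.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Setting of the problem}

We study a density of particles $f(t,x,v)$, with $x,v\in\RR^d$, governed by
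\[
\partial_tf+v\cdot\nabla_xf=Q(f):=\nabla_v\cdot\Big(F\nabla_v\Big(\frac fF\Big)\Big),
\qquad F(v)=\frac{C_\beta^2}{(1+|v|^2)^{\beta/2}} .
\]
Here $\beta>d$, and $C_\beta>0$ is such that $F$ has mass one. On distances of order $1/\eps$
and times of order $1/\theta(\eps)$, the equation reads
\begin{equation}\label{fp}
\theta(\eps)\partial_tf^\eps+\eps v\cdot\nabla_xf^\eps=Q(f^\eps),\qquad f^\eps|_{t=0}=f_0 .
\end{equation}
One expects $f^\eps$ to approach a local equilibrium $\rho(t,x)F(v)$. The problem is to identify
the time scale $\theta(\eps)$ and the equation for $\rho$.

The answer depends on the tail of $F$. Nasreddine and Puel \cite{NP} obtained the heat equation
for $\beta>d+4$, and Cattiaux, Nasreddine and Puel \cite{CNP} did so for $\beta=d+4$, with a
logarithmic change of time scale. For $d<\beta<d+4$ the limit is a fractional heat equation, as
Mellet, Mischler and Mouhot \cite{MMM} had found for linear Boltzmann equations. Lebeau and Puel
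\cite{LP} proved this for $d=1$, by constructing an eigenfunction of the Fourier transformed
operator with ODE methods. In higher dimension, the limit was obtained by Fournier and Tardif
\cite{FT} through probability, and by Bouin and Mouhot \cite{BM} through a modified spectral
problem in which the eigenvalue is multiplied by the weight $(1+|v|^2)^{-1}$.

The work closest to ours is that of Dechicha and Puel \cite{DP}, who solved the unmodified
spectral problem in every dimension, following an idea of Koch \cite{Koch}. Dechicha \cite{D}
extended their method to non-symmetric equilibria and to $\beta=d+1$. That method penalizes the
equation, and uses the Fredholm alternative and two applications of the implicit function
theorem. A long series of weighted estimates on three velocity regions, with separate cases for
$\beta<d+1$ and $\beta>d+1$, then produces a limit profile by compactness.

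Our purpose is to prove the results of \cite{DP} more simply, by reversing this order. The limit
profile is easy to construct directly. Once it is known, a single computation gives the
existence, the uniqueness and the asymptotics of the eigenvalue.

\subsection{Setting of the result}

\noindent\textbf{Notations.} Throughout the paper,
\[
a:=\beta-d\in(0,4),\qquad \gamma:=\frac\beta2,\qquad \alpha:=\frac{a+2}3,\qquad
M(v):=(1+|v|^2)^{-\gamma/2}.
\]
We take $\theta(\eps)=\eps^\alpha$ and write $f^\eps=Mg^\eps$. After a Fourier transform in $x$,
and with the first velocity axis chosen along the frequency $\xi$, equation \eqref{fp} becomes
\begin{equation}\label{fourier}
\eps^\alpha\partial_t\hat g^\eps+\cL_{\eps|\xi|}\,\hat g^\eps=0,\qquad
\cL_\eta:=-\Delta_v+\frac{\Delta_vM}M+\ui\eta v_1 .
\end{equation}
The size of the error terms will be
\[
\cR(\eta):=\begin{cases}
|\eta|^{a/3}&\text{if }0<a<2,\\
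|\eta|^{2/3}\,\big|\ln|\eta|\big|&\text{if }a=2,\\
|\eta|^{(4-a)/3}&\text{if }2<a<4.
\end{cases}
\]
Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$ and $\beta$. The ball of
radius $r$ centred at $0$ is $B_r$. We fix a smooth radial function $0\le\zeta\le1$, equal to
$1$ on $B_1$ and supported in $B_2$, and set $\zeta_R:=\zeta(\cdot/R)$.

\subsubsection*{Main results.}

\begin{theorem}[Eigen-solution]\label{main}
Let $d\ge1$ and $d<\beta<d+4$. For every sufficiently small $\lambda_0>0$ there is $\eta_0>0$
such that, for $|\eta|\le\eta_0$, the problem
\[
\cL_\eta M_\eta=\mu M_\eta,\qquad M_\eta\in L^2(\RR^d,\CC)\setminus\{0\},\qquad
|\mu|\le\lambda_0|\eta|^{2/3},
\]
has exactly one solution $(\mu(\eta),M_\eta)$, up to multiplication of $M_\eta$ by a scalar. The
functions $v_1M_\eta$ (for $\eta\ne0$) and $\Delta M_\eta$ belong to $L^2$. Furthermore:
\begin{enumerate}
\item $M_\eta$ can be normalized so that
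$\|M_\eta-M\|^2_{H^1(\RR^d)}\lesssim\cR(\eta)$, which tends to $0$ with $\eta$.
\item The eigenvalue is real, and
\begin{equation}\label{mu}
\mu(\eta)=\overline{\mu(-\eta)}=\kappa|\eta|^\alpha\big(1+O(\cR(\eta))\big),\qquad
\kappa:=-2C_\beta^2\int_{\{s_1>0\}}s_1|s|^{-\gamma}\Im H_0\ud s>0 .
\end{equation}
Here $H_0$ is the only solution of
\begin{equation}\label{H0}
\Big[-\Delta+\frac{\gamma(\gamma-d+2)}{|s|^2}+\ui s_1\Big]H_0=0\ \text{ in }\RR^d\setminus\{0\},
\qquad H_0(s)\underset{s\to0}\sim|s|^{-\gamma},
\end{equation}
such that $H_0/|s|\in L^2(\{|s|\ge1\})$. It satisfies $|H_0|\le|s|^{-\gamma}$, and in particular
$H_0\in L^2(\{|s|\ge1\})$.
\end{enumerate}
\end{theorem}

Let $V$ be the space of functions $f(v)$ with $f/M\in H^1(\RR^d)$. As in \cite{NP,DP},
solutions of \eqref{fp} are taken in the class $Y$ of those $f\in L^2([0,T]\times\RR^d;V)$ for
which $\eps^\alpha\partial_tf+\eps v\cdot\nabla_xf\in L^2([0,T]\times\RR^d;V')$. We write
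$L^2_{F^{-1}}$ for $L^2(\RR^{2d};F^{-1}\ud x\ud v)$.

\begin{theorem}[Fractional diffusion limit]\label{main2}
Let $d<\beta<d+4$ and $f_0\in L^2_{F^{-1}}$, and let $f^\eps\in Y$ solve \eqref{fp} with
$\theta(\eps)=\eps^\alpha$. Define $\rho$ by
\[
\partial_t\rho+\kappa(-\Delta)^{\alpha/2}\rho=0,\qquad\rho|_{t=0}=\int f_0\ud v .
\]
As $\eps\to0$, $f^\eps\to\rho F$ weakly star in $L^\infty(0,T;L^2_{F^{-1}})$, and
$\int f^\eps\ud v\to\rho$ strongly in $L^\infty(0,T;L^2(\RR^d))$.
\end{theorem}

\begin{remark}
These statements include $\beta=d+1$ and need no sign, $L^1$ or $L^\infty$ condition on $f_0$.
They contain Theorems 1.1 and 1.2 of \cite{DP} (we refer to the arXiv version), with two
corrections.
\begin{enumerate}
\item In \cite{DP}, the expansion \eqref{mu} is stated with $O(|\eta|^\alpha)$ in place of
$O(\cR(\eta))$. The argument there gives $\eta^{-\alpha}\mu(\eta)\to\kappa$, which is all that
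the diffusion limit uses. The remainder $O(|\eta|^\alpha)$ is false. Proposition~\ref{sharp}
shows that the relative error is exactly of order $\cR(\eta)\gg|\eta|^\alpha$ for every
$(d,\beta)$, except for four pairs where we prove only the upper bound \eqref{mu}.
\item In \cite{DP}, uniqueness for \eqref{H0} is stated under the sole condition
$H_0\in L^2(\{|s_1|\ge1\})$. For $d=1$ this follows from Theorem~\ref{main}. For $d\ge2$ it is
false, by Proposition~\ref{nonunique}: the growth in the slab $\{|s_1|<1\}$ must be restricted.
The profile built in \cite[Section 3.3]{DP} satisfies our condition, so $H_0$ and $\kappa$ are
the same as there.
\end{enumerate}
\end{remark}

\subsubsection*{Ideas of the proof and outline of the paper.}

Let $\delta:=\eta^{1/3}$ and $s:=\delta v$. For $0\le\delta\le1$ we set
\[
|s|_\delta:=(\delta^2+|s|^2)^{1/2},\quad w_\delta:=|s|_\delta^{-\beta},\quad
A_\delta:=-\frac1{w_\delta}\nabla\cdot(w_\delta\nabla)
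=-\Delta+\beta\,\frac{s\cdot\nabla}{|s|_\delta^2},\quad L_\delta:=A_\delta+\ui s_1,
\]
and $\|u\|^2:=\int|u|^2w_\delta$. If $\delta>0$ and $g(v)=M(v)u(\delta v)$, then
\begin{equation}\label{scaling}
\cL_\eta g(v)=\delta^2M(v)(L_\delta u)(\delta v),\qquad
\|g\|_{L^2}^2=\delta^a\|u\|^2,\qquad \int w_\delta=C_\beta^{-2}\delta^{-a}.
\end{equation}
We must therefore solve $L_\delta u=\lambda u$, with $\mu=\delta^2\lambda$. Similarly,
\eqref{H0} means that $h:=|s|^\gamma H_0$ satisfies $L_0h=0$ and $h(0)=1$.

In Section~\ref{sec:aux} we invert $L_\delta-\lambda$ on a hyperplane, uniformly in $\delta$, and
we construct $h$. In Section~\ref{sec:eigen} we observe that $L_\delta h=(A_\delta-A_0)h$ is
explicit and small. In the direction of $h$, the spectral problem then becomes a scalar equation
whose main part is
\[
\int|\nabla h|^2w_0=\lambda\int w_\delta ,
\]
that is, $\lambda=\kappa\delta^a$. Section~\ref{sec:limit} deduces Theorem~\ref{main2}.
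Section~\ref{sec:sharp} justifies the two corrections, and is not used in the proofs of the
theorems.

The scaling and the use of $M_\eta$ as a test function come from \cite{LP}. The Hardy-Poincar\'e
inequality \cite{BDGV} was applied to this problem in \cite{BM,DP}, and pointwise bounds on a
rescaled mode appear in \cite{BM}. The multipliers $v_1$ and a smoothed sign of $v_1$ are used in
\cite{DP}. Inserting such a multiplier in the Lax-Milgram theorem is a device of Almog and
Helffer \cite{AH}. The reduction to a scalar equation is the classical Schur complement
\cite{SZ}. What we add is the direct construction of $h$ and its use as the trial function in
this reduction.

We use no result from the papers just cited. From elliptic theory \cite{GT} we need the
smoothness of solutions, the weak maximum principle for $A_0$ on annuli, and the interior
gradient estimate. Since $A_0$ is homogeneous, the latter reads
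\begin{equation}\label{grad}
r\sup_{|s|=r}|\nabla u|\lesssim\sup_{r/2<|s|<2r}\big(|u|+r^2|A_0u|\big),\qquad r>0 .
\end{equation}

\section{Existence of solutions for two auxiliary equations}\label{sec:aux}

\subsection{Coercivity on a hyperplane}

For $0<\delta\le1$, let $X$ be the Hilbert space of functions $u\in H^1_{\rm loc}(\RR^d,\CC)$
such that
\[
\|u\|_X^2:=\|\nabla u\|^2+\int(1+|s_1|)|u|^2w_\delta<\infty,
\qquad\text{and let}\qquad X^0:=\Big\{u\in X:\int_{B_\delta}u=0\Big\}.
\]
Truncation and mollification show that $C_c^\infty$ is dense in $X$. With $L_\delta-\lambda$ we
associate the symmetric \emph{bilinear} form
\[
b_\lambda(u,\psi):=\int\big(\nabla u\cdot\nabla\psi+(\ui s_1-\lambda)u\psi\big)w_\delta .
\]

\begin{lemma}[Hardy-Poincar\'e inequality]\label{hardy}
For $u\in X^0$, we have $\big\|u/|s|_\delta\big\|\lesssim\|\nabla u\|$.
\end{lemma}

\begin{proof}
By scaling we may take $\delta=1$. Integrating $|u|^2$ against
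\[
-\nabla\cdot\big(s|s|_1^{-2}w_1\big)=\big(a+2-(\beta+2)|s|_1^{-2}\big)|s|_1^{-2}w_1
\]
gives
\[
(a+2)\big\|u/|s|_1\big\|^2-(\beta+2)\big\|u/|s|_1^2\big\|^2
\le2\big\|u/|s|_1\big\|\,\|\nabla u\|\le\big\|u/|s|_1\big\|^2+\|\nabla u\|^2 .
\]
Outside the ball of radius $R=\sqrt{\beta+2}$ we have $(\beta+2)|s|_1^{-2}\le1$. Hence
$a\|u/|s|_1\|^2\le\|\nabla u\|^2+(\beta+2)\int_{B_R}|u|^2$. Since $u$ has mean zero on $B_1$, the
Poincar\'e inequality in $B_R$ bounds the last integral by $C\|\nabla u\|^2$.
\end{proof}

\begin{proposition}[Inversion on $X^0$]\label{inverse}
There is $\lambda_*=\lambda_*(d,\beta)\in(0,1)$ with the following property. If $0<\delta\le1$,
$|\lambda|<\lambda_*$ and $\ell$ is a bounded linear form on $X^0$, then there is a unique
$\phi\in X^0$ such that $b_\lambda(\phi,\cdot)=\ell$ on $X^0$. It satisfies
$\|\phi\|_X\lesssim\|\ell\|_{(X^0)'}$, and the map $\ell\mapsto\phi$ is holomorphic in $\lambda$.
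\end{proposition}

\begin{proof}
Let $\vartheta(s_1)$ be the odd function equal to $0$ on $[0,1]$, to $s_1-1$ on $[1,2]$ and to
$1$ on $[2,\infty)$. For $u\in X^0$ put $P:=\int s_1\vartheta|u|^2w_\delta\ge0$. With
$p(s_1):=\max(-2,\min(s_1,2))$, we have
\[
\int_{\{|s_1|<2\}}|u|^2w_\delta=-\int p\,\partial_1(|u|^2w_\delta)
\le4\|u\|\|\nabla u\|+2\beta\|u\|\big\|u/|s|_\delta\big\|\lesssim\|u\|\|\nabla u\|
\]
by Lemma~\ref{hardy}. For $|s_1|\ge2$ we have $1+|s_1|\le2s_1\vartheta$. Young's inequality
therefore gives $\tau=\tau(d,\beta)\in(0,\frac12]$ such that
$\|\nabla u\|^2+P\ge\tau\|u\|_X^2$. Let $\lambda_*:=\tau^2/8$. Then
\begin{align*}
\Re b_\lambda\big(u,(1-\ui\tau\vartheta)\bar u\big)
&\ge\|\nabla u\|^2+\tau P-\tau\|u\|\|\nabla u\|-2|\lambda|\|u\|^2\\
&\ge\tfrac12\|\nabla u\|^2+\tau P-\tfrac34\tau^2\|u\|^2\ \ge\ \tfrac14\tau^2\|u\|_X^2 .
\end{align*}
As $\vartheta$ vanishes on $B_\delta$, the map $\psi\mapsto(1-\ui\tau\vartheta)\bar\psi$ is an
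antilinear bijection of $X^0$, bounded uniformly in $\delta$. The Lax-Milgram theorem applied to
the sesquilinear form $b_\lambda(u,(1-\ui\tau\vartheta)\bar\psi)$ gives $\phi$ and its bound.
The operator that we have inverted is affine in $\lambda$, so its inverse is holomorphic.
\end{proof}

\subsection{The limit equation and the diffusion coefficient}

The first lemma controls large velocities, both for the limit profile and for eigenfunctions.

\begin{lemma}[Large velocities]\label{large}
Let $0\le\delta\le1$ and $\lambda\in\CC$, and let $L_\delta u=\lambda u$ in
$\RR^d\setminus\{0\}$. If $u$ belongs to $L^2(\{|s|>1\};w_\delta)$, then so do $\nabla u$ and
$s_1u$.
\end{lemma}

\begin{proof}
Let $\chi:=\zeta_R-\zeta_{1/2}$ with $R\ge1$, so that $|s||\nabla\chi|\lesssim1$. Multiply the
equation by $\chi^2\bar uw_\delta$ and take the real part. Then multiply it by
$s_1\chi^2\bar uw_\delta$ and take the imaginary part. This gives
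\begin{align}
\|\chi\nabla u\|^2&\le2|\lambda|\|\chi u\|^2+4\|u\nabla\chi\|^2,\label{cacc}\\
\|s_1\chi u\|^2&\le|\lambda|\|s_1\chi u\|\|\chi u\|
+\|\chi\nabla u\|\,\big\|(\chi+2|s_1\nabla\chi|)u\big\|.\nonumber
\end{align}
Both left-hand sides thus stay bounded as $R\to\infty$.
\end{proof}

We fix the exponent
\[
\sigma:=\min\Big(3,\,2+\frac{3a}4\Big),\qquad\text{for which}\qquad
2<\sigma\le3,\quad\sigma<a+2,\quad2\sigma-2>a .
\]

\begin{proposition}[Limit profile]\label{profile}
There is exactly one solution $h$ of $L_0h=0$ in $\RR^d\setminus\{0\}$ such that $h(s)\to1$ as
$s\to0$ and $h/|s|\in L^2(\{|s|>1\};w_0)$. It satisfies
\begin{equation}\label{hbounds}
|h|\le1,\qquad h(-s)=\overline{h(s)},\qquad
|h-1|+|s||\nabla h|\lesssim|s|^\sigma\ \text{ in }B_1 .
\end{equation}
Moreover, the following integrals converge absolutely, and
\begin{equation}\label{K}
K:=\int|\nabla h|^2w_0=-\int s_1\Im h\;w_0>0 .
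\end{equation}
\end{proposition}

Thus $H_0=|s|^{-\gamma}h$ has the properties listed in Theorem~\ref{main}. Since $s_1\Im h$ is
even, $\kappa=C_\beta^2K>0$.

\begin{proof}
\textbf{Step 1: Existence.} On the annulus $\{1/n<|s|<n\}$, the real part of the sesquilinear
form of $L_0$ is $\int|\nabla u|^2w_0$, which is coercive on $H^1_0$. So there is a smooth
solution of $L_0h_n=0$ with boundary value $1$. Since $\ui s_1$ is purely imaginary,
$A_0|h_n|^2=-2|\nabla h_n|^2\le0$, and the maximum principle gives $|h_n|\le1$. It follows that
$|A_0h_n|\le|s|$. On the other hand,
\begin{equation}\label{barrier}
A_0|s|^q=q(a+2-q)|s|^{q-2}\qquad(q\in\RR),
\end{equation}
so $A_0|s|^\sigma\gtrsim|s|$ in $B_1$. Comparing $\pm\Re(h_n-1)$ and $\pm\Im h_n$ with
$C|s|^\sigma$ on $\{1/n<|s|<1\}$, we get $|h_n-1|\lesssim|s|^\sigma$. For $|s|\ge1$ this bound is
trivial. By interior estimates, a subsequence converges locally uniformly to a solution $h$ with
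the same bounds, and \eqref{grad} applied to $h-1$ gives the bound on $\nabla h$. Finally,
$h\in L^2(\{|s|>1\};w_0)$ because $|h|\le1$ and $\beta>d$.

\smallskip\noindent
\textbf{Step 2: Uniqueness and symmetry.} Let $z$ be the difference of two solutions, and let
$m>0$. Take a smooth nondecreasing function $G\le1$ which vanishes on $[0,m]$ and is positive on
$(m,\infty)$. Then $G(|z|^2)$ vanishes near the origin. Multiply $L_0z=0$ by
$\zeta_R^2G(|z|^2)\bar zw_0$ and take the real part. The term containing $G'$ is
$\frac12\int\zeta_R^2G'(|z|^2)\big|\nabla|z|^2\big|^2w_0\ge0$, so
\[
\int\zeta_R^2G(|z|^2)|\nabla z|^2w_0\le4\int|\nabla\zeta_R|^2|z|^2w_0
\lesssim\int_{\{|s|>R\}}\frac{|z|^2}{|s|^2}w_0\underset{R\to\infty}\longrightarrow0 .
\]
Hence $\nabla z=0$ on the open set $\{|z|^2>m\}$. The equation gives $s_1z=0$ there, so this set
is empty. As $m$ is arbitrary, $z=0$. Since $\overline{h(-s)}$ is also a solution, it equals $h$.

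\smallskip\noindent
\textbf{Step 3: The constant $K$.} The integrals in \eqref{K} converge at $0$ by
\eqref{hbounds}, because $\sigma+1\ge2\sigma-2>a$. They converge at infinity by
Lemma~\ref{large} and the Cauchy-Schwarz inequality. Multiply $L_0h=0$ by
$(\zeta_R-\zeta_r)(\bar h-1)w_0$ and take the real part. The terms containing derivatives of the
cut-off are $O(r^{2\sigma-2-a}+R^{-1})$. Letting $r\to0$ and $R\to\infty$ gives the identity in
\eqref{K}. Since $L_01\ne0$, the function $h$ is not identically $1$, so $K>0$.
\end{proof}

\section{Existence of the eigen-solution $(\mu(\eta),M_\eta)$}\label{sec:eigen}

From now on $0<\delta\le\frac12$. All errors are measured by the single quantity
\begin{equation}\label{omega}
\omega:=\int_{B_1}|s|_\delta^{2\sigma-4}w_\delta\ \asymp\
\begin{cases}1&\text{if }a<2,\\|\ln\delta|&\text{if }a=2,\\\delta^{2-a}&\text{if }a>2.\end{cases}
\end{equation}
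Here we used that $2\sigma-4>a$ if $a<2$, and $\sigma=3$ if $a\ge2$. Note that
$(\delta^a+\delta^2)\,\omega\asymp\cR(\delta^3)\to0$ as $\delta\to0$.

\subsection{Estimates for the approximate eigenfunction}

\begin{lemma}\label{quasi}
The profile $h$ belongs to $X$, and
\begin{gather}
|b_\lambda(h,\psi)|\lesssim(\delta+|\lambda|)\,\omega^{1/2}\|\psi\|_X
\qquad\text{for all }\psi\in X^0,\ \lambda\in\CC,\label{q1}\\
b_0(h,h)=K+O(\delta^2\omega),\qquad\int|h-1|w_\delta\lesssim\omega .\label{q2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{hbounds}, $h$ extends to a $C^1$ function on $\RR^d$. As $w_\delta\le w_0$,
Lemma~\ref{large} gives $h\in X$. Since $L_0h=0$,
\begin{equation}\label{residual}
L_\delta h=(A_\delta-A_0)h=-\beta\delta^2\,\frac{s\cdot\nabla h}{|s|^2|s|_\delta^2}.
\end{equation}
Thus $|L_\delta h|\lesssim\delta^2|s|_\delta^{\sigma-4}$ in $B_1$, and $L_\delta h$ has norm
$O(\delta^2)$ in $L^2(\{|s|>1\};w_\delta)$. Integration by parts leaves no term at the origin,
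because $h$ is $C^1$. Hence $b_\lambda(h,\psi)=\int(L_\delta h-\lambda h)\psi\,w_\delta$ for all
$\psi\in X$.

In $B_1$ we have
$|s|_\delta|L_\delta h-\lambda h|\lesssim(\delta+|\lambda|)|s|_\delta^{\sigma-2}$. The
Cauchy-Schwarz inequality, inside and outside $B_1$, gives
\[
|b_\lambda(h,\psi)|\lesssim(\delta+|\lambda|)\,\omega^{1/2}\big\|\psi/|s|_\delta\big\|
+(\delta^2+|\lambda|)\|\psi\| ,
\]
and \eqref{q1} follows from Lemma~\ref{hardy}.

Next, we write $h=\bar h+2\ui\Im h$ in the second argument of $b_0$. As $s_1|h|^2$ is odd,
\[
b_0(h,h)=\int|\nabla h|^2w_\delta+2\ui\int(L_\delta h)\Im h\;w_\delta
=\int|\nabla h|^2w_\delta+O(\delta^2\omega).
\]
For $|s|\ge\delta$ we have $0\le w_0-w_\delta\lesssim\delta^2|s|_\delta^{-2}w_\delta$. Therefore,
for a fixed $q>a$,
\begin{equation}\label{weights}
\int_{B_1}|s|^q(w_0-w_\delta)\lesssim\delta^2\int_{B_1}|s|_\delta^{q-2}w_\delta ,
\end{equation}
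since the contribution of $B_\delta$ to each side is of order $\delta^{q-a}$. Taking
$q=2\sigma-2$, we obtain $\int|\nabla h|^2(w_0-w_\delta)\lesssim\delta^2\omega$, which proves the
first part of \eqref{q2}. The second part holds because $|h-1|\le2$ everywhere and
$|h-1|\lesssim|s|_\delta^{2\sigma-4}$ in $B_1$.
\end{proof}

\subsection{Study of the scalar constraint}

Since $h(0)=1$, we have $X=\CC h\oplus X^0$ for small $\delta$. For $|\lambda|<\lambda_*$, let
$\phi_\lambda\in X^0$ be the solution of $b_\lambda(\phi_\lambda,\cdot)=-b_\lambda(h,\cdot)$ on
$X^0$, and define
\[
u_\lambda:=h+\phi_\lambda,\qquad E(\lambda):=b_\lambda(u_\lambda,h).
\]
By Proposition~\ref{inverse} and \eqref{q1}, $E$ is holomorphic and
\begin{equation}\label{phi}
\|\phi_\lambda\|_X\lesssim(\delta+|\lambda|)\,\omega^{1/2}.
\end{equation}

\begin{proposition}[Constraint]\label{constraint}
Let $\delta$ be small and $|\lambda|<\lambda_*$.
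\begin{enumerate}
\item The equation $L_\delta u=\lambda u$ has a nonzero solution in $L^2(w_\delta)$ if and only
if $E(\lambda)=0$. Its solutions are then the multiples of $u_\lambda$.
\item We have
\begin{equation}\label{E}
E(\lambda)=K-\lambda\int h^2w_\delta+O\big((\delta^2+|\lambda|^2)\,\omega\big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
1. The form $b_\lambda(u_\lambda,\cdot)$ vanishes on $X^0$. If $E(\lambda)=0$, it vanishes on
$X$, so $u_\lambda\ne0$ is a solution. Conversely, a solution $u\in L^2(w_\delta)$ is smooth, and
belongs to $X$ by Lemma~\ref{large}. By density, $b_\lambda(u,\cdot)=0$ on $X$. Choose $c\in\CC$
with $u-cu_\lambda\in X^0$. The uniqueness in Proposition~\ref{inverse} gives $u=cu_\lambda$, and
then $cE(\lambda)=b_\lambda(u,h)=0$.

2. By the symmetry of the form,
$E(\lambda)=b_0(h,h)-\lambda\int h^2w_\delta+b_\lambda(h,\phi_\lambda)$. It remains to apply
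\eqref{q1}, \eqref{q2} and \eqref{phi}.
\end{proof}

\subsection{Approximation of the eigenvalue and proof of Theorem~\ref{main}}

Let $0<\lambda_0<\lambda_*$ and $\eta=\delta^3>0$. By \eqref{scaling} and \eqref{q2},
$\int h^2w_\delta=C_\beta^{-2}\delta^{-a}+O(\omega)$. Since $\kappa=C_\beta^2K$, formula
\eqref{E} becomes
\begin{equation}\label{E2}
C_\beta^2\delta^aE(\lambda)=-\lambda+\kappa\delta^a
+O\big(\delta^a\omega\,(\delta^2+|\lambda|)\big).
\end{equation}
As $\delta\to0$, the last two terms tend to $0$ uniformly on $|\lambda|\le\lambda_0$. By
Rouch\'e's theorem, $E$ has exactly one zero $\lambda$ in this disc when $\delta$ is small.
Proposition~\ref{constraint} and \eqref{scaling} give the existence and uniqueness of the
eigen-solution:
\[
\mu(\eta)=\delta^2\lambda,\qquad M_\eta(v)=M(v)u_\lambda(\delta v).
\]
Lemma~\ref{large} gives $v_1M_\eta\in L^2$, and the equation gives $\Delta M_\eta\in L^2$.

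Since $\delta^a\omega\to0$, equation \eqref{E2} at this zero yields first
$|\lambda|\lesssim\delta^a$, and then
\[
\lambda=\kappa\delta^a\big(1+O((\delta^2+\delta^a)\,\omega)\big).
\]
This is the expansion \eqref{mu}. The function $\overline{M_\eta(-v)}$ is an eigenfunction of
$\cL_\eta$ with eigenvalue $\overline{\mu(\eta)}$, so $\mu(\eta)$ is real by uniqueness.

For the convergence in $H^1$, we use $|\nabla M|\le\gamma M$, then \eqref{q2} and \eqref{phi}:
\[
\|M_\eta-M\|_{H^1}^2\lesssim\delta^a\big(\|u_\lambda-1\|^2+\|\nabla u_\lambda\|^2\big)
\lesssim\delta^a\big(\omega+K+\|\phi_\lambda\|_X^2\big)\lesssim\delta^a\omega\lesssim\cR(\eta).
\]
In particular, the normalization
$\int M_\eta M(1+|v|^2)^{-1}=\int M^2(1+|v|^2)^{-1}$ of \cite{DP} only multiplies $M_\eta$ by a
factor tending to $1$.

The case $\eta<0$ and the identity $\mu(\eta)=\overline{\mu(-\eta)}$ follow by complex
conjugation. For $\eta=0$ we have $\mu=0$, and an eigenfunction is of the form $Mu$ with
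$A_1u=0$ and $u\in L^2(w_1)$. The computation leading to \eqref{cacc}, with $\chi=\zeta_R$,
gives $\|\zeta_R\nabla u\|\lesssim\|u\|/R$. So $u$ is constant. The assertions on $H_0$ and
$\kappa$ were proved in Proposition~\ref{profile}. \qed

\section{Derivation of the fractional diffusion equation}\label{sec:limit}

\subsection{A priori estimate}

Let $g_0:=f_0/M$. For almost every $\xi$, the function $\hat g^\eps(\cdot,\xi,\cdot)$ belongs to
$L^2(0,T;H^1_v)$ and solves \eqref{fourier}. Its product with $\zeta_R(v)$ also belongs to
$H^1(0,T;H^{-1}_v)$, so we may test the equation with $\zeta_R^2\overline{\hat g^\eps}$. Taking
the real part and letting $R\to\infty$, we obtain
\begin{equation}\label{energy}
\|\hat g^\eps(t,\xi)\|_{L^2_v}^2+2\eps^{-\alpha}\int_0^t
\big\|M\nabla_v(\hat g^\eps/M)\big\|_{L^2_v}^2\ud t'=\|\hat g_0(\xi)\|_{L^2_v}^2 .
\end{equation}

\subsection{Passage to the limit and proof of Theorem~\ref{main2}}

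Let $\rho^\eps:=\int f^\eps\ud v=\int g^\eps M\ud v$. Fix $\xi\ne0$ as above, and let $\eps$ be so
small that $\eta:=\eps|\xi|\le\eta_0$ and $\mu(\eta)>0$. Since $M_\eta\in H^1$ and
$v_1M_\eta\in L^2$, we may test \eqref{fourier} with $M_\eta$. As $\cL_\eta$ is symmetric for the
bilinear pairing, this gives
\[
\int\hat g^\eps(t,\xi,v)M_\eta\ud v
=e^{-t\eps^{-\alpha}\mu(\eta)}\int\hat g_0(\xi,v)M_\eta\ud v .
\]
Replacing $M_\eta$ by $M$ on both sides and using \eqref{energy}, we get
\[
\big|\hat\rho^\eps(t,\xi)-e^{-t\eps^{-\alpha}\mu(\eta)}\hat\rho(0,\xi)\big|
\le2\|M_\eta-M\|_{L^2}\|\hat g_0(\xi)\|_{L^2_v}.
\]
By Theorem~\ref{main}, the right-hand side tends to $0$ and
$\eps^{-\alpha}\mu(\eta)\to\kappa|\xi|^\alpha$. Hence
$\sup_{t\le T}|\hat\rho^\eps-\hat\rho|(t,\xi)\to0$ for almost every $\xi$. By \eqref{energy},
this supremum is at most $2\|M\|_{L^2}\|\hat g_0(\xi)\|_{L^2_v}$ for every $\eps$, and this bound
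is square integrable in $\xi$. Dominated convergence gives $\rho^\eps\to\rho$ in
$L^\infty(0,T;L^2)$.

Finally, we integrate \eqref{energy} in $\xi$. It shows that $f^\eps$ is bounded in
$L^\infty(0,T;L^2_{F^{-1}})$, and that every weak star limit point $f$ satisfies
$\nabla_v(f/F)=0$. Since $\int f\ud v=\rho$, the only limit point is $\rho F$. \qed

\section{Necessity of the two corrections}\label{sec:sharp}

\subsection{The second term of the eigenvalue}

\begin{proposition}\label{sharp}
Let $\eta=\delta^3\to0^+$.
\begin{enumerate}
\item If $0<a<2$, then $J:=\int(1-\Re h^2)\,w_0\in(0,\infty)$, and
\[
\eta^{-\alpha}\mu(\eta)=\kappa+\kappa C_\beta^2J\,\eta^{a/3}+o(\eta^{a/3}).
\]
\item If $2\le a<4$, then $I:=\int_{B_1}|s|^2w_\delta$ satisfies $\delta^2I\asymp\cR(\eta)$, and
\[
\eta^{-\alpha}\mu(\eta)=\kappa+\frac{C_\beta^2\,(10-3a-d)}{d\,(4-a)(3a+d-4)}\,\delta^2I
+o(\delta^2I).
\]
\end{enumerate}
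Consequently $|\eta^{-\alpha}\mu(\eta)-\kappa|\asymp\cR(\eta)\gg\eta^\alpha$, unless $(d,\beta)$
is one of $(1,4)$, $(2,\frac{14}3)$, $(3,\frac{16}3)$, $(4,6)$.
\end{proposition}

\begin{proof}
Let $\lambda=\delta^{-2}\mu(\eta)\sim\kappa\delta^a$, so that
$\eta^{-\alpha}\mu(\eta)=\delta^{-a}\lambda$.

1. The integral $J$ is finite because $\sigma>2>a$. It is positive because $|h|\le1$ and
$h\not\equiv1$. By symmetry and dominated convergence, $\int(1-h^2)w_\delta\to J$. Since $\omega$
is bounded, \eqref{E} gives $C_\beta^{-2}\delta^{-a}\lambda=K+\lambda J+o(\delta^a)$, which is
the claim.

2. Here $\sigma=3$, $\omega\asymp I\to\infty$ and
$\int_{B_1}|s|_\delta^{5/2}w_\delta=o(\omega)$. We improve the trial function with the help of
the cubic polynomial that solves the cell problem of the classical regime (compare \cite{NP}).
Let $c:=1/(3a+d-4)$, so that $A_0(cs_1|s|^2)=s_1$. The function $z:=h-1+\ui cs_1|s|^2$ tends to
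$0$ at the origin, and $A_0z=-\ui s_1(h-1)=O(|s|^4)$. The barrier \eqref{barrier} with $q=7/2$
and estimate \eqref{grad} give $|z|+|s||\nabla z|\lesssim|s|^{7/2}$ in $B_1$.

Set $k:=h-3\ui c\delta^2s_1\zeta\in h+X^0$. Then $|k-1|\lesssim\min(1,|s|_\delta^3)$. By
\eqref{residual} and $A_\delta s_1=\beta s_1|s|_\delta^{-2}$,
\[
L_\delta k=-\beta\delta^2\frac{s\cdot\nabla z}{|s|^2|s|_\delta^2}+3c\delta^2s_1^2
=O\big(\delta^2|s|_\delta^{-1/2}\big)\quad\text{in }B_1,
\]
while $L_\delta k$ has norm $O(\delta^2)$ in $L^2(\{|s|>1\};w_\delta)$. As in the proof of
\eqref{q1}, the form $b_\lambda(k,\cdot)$ has norm $O(\delta^{3/2}\omega^{1/2})$ on $X^0$.
Proposition~\ref{inverse} gives the same bound for $\|u_\lambda-k\|_X$. Since $1\in X$ for $a>1$,
we deduce
\begin{align*}
0=b_\lambda(u_\lambda,k)&=b_\lambda(k,k)+O(\delta^3\omega)\\
&=b_0(k,1)+\int(k-1)(L_\delta k)\,w_\delta-\lambda\int k^2w_\delta+O(\delta^3\omega)\\
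&=\int\ui s_1k\,w_\delta-C_\beta^{-2}\delta^{-a}\lambda+o(\delta^2\omega).
\end{align*}
By symmetry, \eqref{K}, and \eqref{weights} with $q=9/2$ for the contribution of $z$,
\begin{align*}
\int\ui s_1k\,w_\delta&=K+\int s_1\Im h\,(w_0-w_\delta)+3c\delta^2\int s_1^2\zeta w_\delta\\
&=K+\frac cd\Big(3\delta^2I-\int_{B_1}|s|^4(w_0-w_\delta)\Big)+o(\delta^2\omega).
\end{align*}
To compute the last integral, integrate over $B_1$ the identity
\[
\nabla\cdot\big(s|s|^2|s|_\delta^2w_\delta\big)
=\big((4-a)|s|^4+(d+2)\delta^2|s|^2\big)w_\delta ,
\]
and subtract the result from the one for $\delta=0$. This gives
$(4-a)\int_{B_1}|s|^4(w_0-w_\delta)=(d+2)\delta^2I+O(\delta^2)$, and the expansion follows. Its
coefficient vanishes only if $3a+d=10$, which gives the four pairs.
\end{proof}

\subsection{The uniqueness class for the limit equation}

\begin{proposition}\label{nonunique}
If $d\ge2$, problem \eqref{H0} has more than one solution in $L^2(\{|s_1|\ge1\})$.
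\end{proposition}

\begin{proof}
We adapt Runge's classical method of moving poles, and push a source to infinity inside the
slab. All $L^2$ spaces below have the weight $w_0$. For $\delta=0$, the computation in
Lemma~\ref{hardy} gives $\|u/|s|\|\le\|\nabla u\|$ on $C_c^\infty(\RR^d\setminus\{0\})$. The proof
of Proposition~\ref{inverse} therefore applies to the closure of this space for $\|\cdot\|_X$. It
provides a bounded operator $N$ on $L^2$ such that $L_0N\varphi=\varphi$ away from $0$ and
$\int\psi\,N\varphi\,w_0=\int\varphi\,N\psi\,w_0$. Recall also that solutions of $L_0u=0$ are
real analytic away from $0$.

Let $S:=\{|s_1|\ge1\}$. For $j\ge0$, let $U_j$ be the open unit ball centred at $(j+3)e_2$, and
let $\Omega_j:=\RR^d\setminus(U_j\cup U_{j+1})\supset S$. If $\varphi\in L^2(U_j)$, then
$N\varphi$ can be approximated in $L^2(\Omega_j)$ by functions $N\varphi'$ with
$\varphi'\in L^2(U_{j+1})$. Indeed, suppose that $\psi\in L^2(\Omega_j)$ annihilates all these
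functions. Then $N\psi=0$ on $U_{j+1}$. By analyticity in the connected set $U_j\cup U_{j+1}$,
also $N\psi=0$ on $U_j$, so $\psi$ annihilates $N\varphi$.

The function $z_0:=N(\bar h\mathbf 1_{U_0})$ does not vanish identically on $S$. Otherwise it
would be supported in $\overline{U_0}$ by analyticity, and we would have
$\int_{U_0}|h|^2w_0=\int h\,(L_0z_0)\,w_0=0$, which is impossible since $h$ is analytic and
nonzero. For $j\ge1$, choose successively $z_j=N\varphi_j$ with $\varphi_j\in L^2(U_j)$, in such
a way that
\[
\|z_{j+1}-z_j\|_{L^2(\Omega_j)}\le2^{-j-2}\|z_0\|_{L^2(S)}\qquad(j\ge0).
\]
The sequence converges in $L^2(S\cup B_R)$, for every $R$, to a function $z\ne0$ with $L_0z=0$ in
$\RR^d\setminus\{0\}$. Near the origin, the interior estimate gives
\[
|z(s)|^2\lesssim|s|^{-d}\int_{\{|y-s|<|s|/2\}}|z(y)|^2\ud y
\lesssim|s|^a\|z\|_{L^2(B_1)}^2\longrightarrow0 .
\]
Hence $|s|^{-\gamma}(h+z)$ is a second solution.
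\end{proof}

\end{document}
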